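# Mode sum regularization in spheroidal harmonics for the self-force in Kerr spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the self-force on a scalar charge in Kerr spacetime directly from the separated modes of its field, with no re-expansion in spherical harmonics. The method applies to every bound geodesic, however eccentric or inclined, and to a wide class of accelerated orbits. Each homogeneous spheroidal mode is weighted by $e^{-h^2\lambda}$, where $\lambda$ is its separation constant. We prove that as $h\to0$ the weighted sum has a single divergent term, which we give in closed form, and that its finite part is the self-force. Combining several weights removes the need for any regularization parameter and gives convergence of any prescribed order in $h$.

---

Compact objects spiraling into rotating massive black holes are among the main targets of LISA, and their orbits are expected to be both eccentric and inclined. Modeling them requires the self-force on a generic bound orbit in the Kerr geometry. A scalar charge is the usual setting in which methods for this problem are developed.

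The standard tool is the mode sum formula of Barack and Ori [1],
$$
F^{\rm self}_\alpha=\sum_\ell\left(F^\ell_\alpha-A_\alpha L-B_\alpha-C_\alpha/L\right)-D_\alpha ,\qquad L=\ell+\tfrac12 . \tag{1}
$$
For radial motion in Schwarzschild, with the modes averaged over the two sides of the particle, they found that only $B_\alpha$ need be subtracted to obtain the total force. This was extended to all geodesics in Schwarzschild [2] and Kerr [3], and then to arbitrary trajectories in arbitrary smooth spacetimes [4]. Further terms, which speed up the convergence, are also known [5].

All these results use *spherical* harmonics, whereas the wave equation in Kerr separates in frequency-dependent *spheroidal* harmonics. Calculations in the frequency domain therefore re-expand every mode before regularizing it [6–8]. The possibility of regularizing the spheroidal modes themselves was raised in Refs. [5,9]. The closest result we know of is that of Kavanagh, Ottewill and Wardell [10], who did so for the redshift of a circular equatorial orbit, within a post-Newtonian expansion.

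Eccentricity adds a second difficulty. In the range of radii swept by the particle, the field is computed by the method of extended homogeneous solutions [11]. That method is justified one spherical harmonic at a time. Its spheroidal version has been written down [7,12], but the extended modes can grow exponentially with $\ell$, and we know of no proof that their sum represents the field.

In this paper we resolve both difficulties by using the heat operator of Carter's separation operator as a convergence factor. We show that the weighted spheroidal sums converge to the true field on each side of the particle [Eq. (17)]. We then derive a mode sum formula for the self-force [Eq. (18)], with its one parameter in closed form [Eqs. (21) and (23)]. The formula holds uniformly along the orbit, including at the turning points, and involves no expansion in spin, velocity or eccentricity.

The derivation has two parts. A global estimate shows that, despite the exponential growth of the modes, the weighted sum depends only on the field near the evaluation point. A local analysis then gives its expansion in $h$.

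We use units $G=c=M=1$, signature $({-}{+}{+}{+})$, and Boyer–Lindquist coordinates, with $0\le a<1$. We set
$$
\varpi^2=r^2+a^2,\quad \Delta=\varpi^2-2r,\quad \Sigma=r^2+a^2\cos^2\theta,\quad w=\Delta/\varpi^4 ,
$$
and define the tortoise coordinate $x$ by $dx=\varpi^2dr/\Delta$. The field obeys $\Box\Phi=-4\pi q\int\delta^4\,d\tau/\sqrt{-g}$. Away from the worldline, $\psi=\varpi\Phi$ satisfies
$$
\mathsf L\psi\equiv\partial_x^2\psi-\mathcal V\psi=0,\qquad
\mathcal V=\left(\partial_t+a\varpi^{-2}\partial_\varphi\right)^2+w\mathcal K+U, \tag{2}
$$
where $U=\varpi^{-1}\partial_x^2\varpi$ and
$$
\mathcal K=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\left(a\sin\theta\,\partial_t+\frac{\partial_\varphi}{\sin\theta}\right)^2 . \tag{3}
$$
The operator $\mathcal K$ commutes with $\mathsf L$ [13]. Its eigenfunctions are the spheroidal modes $S_{\ell m\omega}(\theta)e^{im\varphi-i\omega t}$, and its eigenvalues are the usual separation constants $\lambda=\lambda_{\ell m\omega}\ge0$.

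Outside the radial range of the orbit, $\Phi$ is a sum of homogeneous modes, $\Phi^+_{\ell m\omega}$ at large $r$ and $\Phi^-_{\ell m\omega}$ at small $r$. We continue each of them to all radii as a homogeneous solution and define
$$
\Phi^\pm_h=\sum_{\ell m\omega}e^{-h^2\lambda}\,\Phi^\pm_{\ell m\omega},\qquad
F_\alpha(h)=\frac q2\,\partial_\alpha\left(\Phi^+_h+\Phi^-_h\right)\Big|_{\rm particle}. \tag{4}
$$
For a geodesic the sum runs over $\omega=m\Omega_\varphi+k\Omega_\theta+n\Omega_r$. For a general orbit it stands for a Fourier integral, to which Eq. (11) below gives a precise meaning.

We make two assumptions. The first concerns the worldline. It is timelike, stays in a compact range of radii outside the horizon, and has a four-velocity $u^\alpha$ that is bounded together with all its derivatives. In addition,
$$
|d\xi_p/dt|\le v<1,\qquad \xi\equiv x+a\arctan(r/a), \tag{5}
$$
where the subscript $p$ refers to the particle. Since $d\xi=(1+a^2w)\,dx$ and $a^2w<0.043$, this excludes only radial motion close to the speed of light. We verify below that *every bound geodesic satisfies Eq. (5)*.

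The second assumption is the usual regularity of the field. Let $\Phi^S$ be the Detweiler–Whiting singular field [14], smoothly cut off outside a thin tube around the worldline. On bounded ranges of $x$, the difference $\Phi^R=\Phi-\Phi^S$ is smooth, with derivatives bounded uniformly in $t$. For a geodesic it is also smooth in the orbital phases.¹ The self-force is $F^{\rm self}_\alpha=q\,\partial_\alpha\Phi^R$.

Below, $C$, $c$ and $\kappa$ denote positive constants, which may change from line to line but are uniform along the orbit.

We begin with the global estimate. Let $\mathsf M(x,x')$ be the $2\times2$ matrix that carries the data $(\psi,\partial_x\psi)$ of a homogeneous solution from $x'$ to $x$, mode by mode. Let $l$ be the distance traveled in $x$, and let $s(l)$ increase from zero. Because all the operators commute, $e^{-s\mathcal K}\mathsf M$ is the solution operator of the parabolic system
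$$
\partial_l\psi_1=\pm\psi_2-s_{,l}\,\mathcal K\psi_1,\qquad
\partial_l\psi_2=\pm\mathcal V\psi_1-s_{,l}\,\mathcal K\psi_2 , \tag{6}
$$
where the sign is that of $x-x'$. Fix $m$ and a *complex* frequency $\omega=\omega_R+i\eta$, with $|\eta|\le\mu$ and $\mu\ge1$. Put
$$
\nu=\omega_R-am/\varpi^2,\qquad \tilde\nu^2=\nu^2+\mu^2,\qquad \hat m=m/\sin\theta-a\omega_R\sin\theta .
$$
With $L^2$ norms on the sphere, define $\|D\psi\|^2=\|\partial_\theta\psi\|^2+\|\hat m\psi\|^2$ and
$$
\mathcal E=\|\psi_2\|^2+\tilde\nu^2\|\psi_1\|^2,\qquad
\mathcal D=\|D\psi_2\|^2+\tilde\nu^2\|D\psi_1\|^2 . \tag{7}
$$
Equation (6) gives
$$
\begin{aligned}
\tfrac12\partial_l\mathcal E={}&\pm{\rm Re}\left\langle\psi_2,\left[\tilde\nu^2-(\nu+i\eta)^2+U+w\mathcal K\right]\psi_1\right\rangle+\nu\nu_{,l}\|\psi_1\|^2\\
&-s_{,l}\,{\rm Re}\left[\langle\psi_2,\mathcal K\psi_2\rangle+\tilde\nu^2\langle\psi_1,\mathcal K\psi_1\rangle\right].
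\end{aligned}\tag{8}
$$

We bound the terms in turn. Since $|\tilde\nu^2-(\nu+i\eta)^2|\le2\mu\tilde\nu$, the part of the first term without $\mathcal K$ is at most $(\mu+C)\mathcal E$. The potential in $\mathcal K$ is $(\hat m-i\eta a\sin\theta)^2$. By the Cauchy–Schwarz inequality, the part with $w\mathcal K$ is therefore at most $(w/2\mu)(\mathcal D+a^2\mu^2\mathcal E)$. The second line is at most $-s_{,l}(\mathcal D-a^2\mu^2\mathcal E)$.

For the remaining term we use $|\nu_{,l}|\le C|m|$ and the identity
$$
m\left(1-a^2\sin^2\theta/\varpi^2\right)=\hat m\sin\theta+a\nu\sin^2\theta .
$$
As $a^2/\varpi^2<1/2$, it implies $|m|\,\|\psi_1\|\le2(\|D\psi_1\|+a|\nu|\,\|\psi_1\|)$. Hence, for any $\delta>0$,
$$
|\nu\nu_{,l}|\,\|\psi_1\|^2\le C\mathcal E+C\sqrt{\mathcal E\mathcal D}/\mu\le C_\delta\mathcal E+\delta\mathcal D/2\mu .
$$

The total coefficient of $\mathcal D$ is nonpositive if $s_{,l}\ge(w+\delta)/2\mu$. Integrating over a bounded range of $x$, we find that whenever $2\mu s\ge\int(w+\delta)\,dl$,
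$$
\mathcal E^{1/2}\le C\,\mathcal E^{1/2}_{\rm initial}\,
\exp\left[\mu\int\left(1+\tfrac12a^2w\right)dl+a^2\mu^2s\right]. \tag{9}
$$

The operator $1+h^2(\mathcal K-\partial_t^2)$ is elliptic on $\mathbb R\times S^2$ and commutes with Eq. (6). Its powers define Sobolev norms of either sign on the scale $h$. Equation (9) carries over to all these norms, with the loss of one derivative, and so also yields pointwise bounds at the cost of fixed powers of $h$. We need three consequences.

First, take real $\omega$, $|x-x'|=\sigma h|X|$ and $s=\sigma h^2$, with $0\le\sigma\le1$. The choice $\mu=C(1+|X|)/h$ gives, for the data $(\psi,h\partial_x\psi)$,
$$
\|e^{-s\mathcal K}\mathsf M\|\le Ce^{CX^2}. \tag{10}
$$

Second, apply Eq. (9) to one real mode, with $s=h^2/2$ and $\mu=C/h^2$. This bounds $e^{-h^2\lambda}\mathsf M$ by $e^{C/h^2-h^2\lambda/2}$ times a polynomial in $\omega$ and $m$. The mode coefficients of a smooth function decay rapidly, so for a geodesic the sums (4) converge absolutely for every $h>0$.

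Third, suppose the data at $x'$ are supported within $O(h)$ of the time $t_0\pm t_1$, and that $|\xi(x)-\xi(x')|\le vt_1+O(h)$. Choose
$$
s=h^2,\qquad \delta=\frac{1-v}2,\qquad \mu=\frac1{2h^2}\left[\int(w+\delta)\,dl+\delta t_1\right].
$$
The exponent in Eq. (9) is then at most $\mu[(v+\delta)t_1+O(h)]$. The solution is entire in $\omega$, and Eq. (9) holds throughout the strip $|\eta|\le\mu$. Following Davies' method for heat kernels [16], we move the frequency integral to the appropriate edge of the strip. This supplies a factor $\exp\{-\mu[t_1-O(h)]\}$. Now $1-v-\delta=\delta$ and $\mu\ge\delta t_1/2h^2$. Thus, once $t_1/h$ is large, the solution at time $t_0$ is suppressed by $e^{-\kappa t_1^2/h^2}$.

We next express the mode sums through the field in a thin layer beside the worldline. Let $\vartheta$ be a smooth step, equal to $0$ for arguments below $1$ and to $1$ for arguments above $2$. For $\epsilon=\pm h$, put
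$$
\Theta_\epsilon=\vartheta\left(\frac{\xi-\xi_p(t)}{\epsilon}\right),\qquad
f_\epsilon=\mathsf L(\Theta_\epsilon\psi)=[\mathsf L,\Theta_\epsilon]\psi .
$$
The source $f_\epsilon$ is smooth and is supported in the layer $1\le(\xi-\xi_p)/\epsilon\le2$. The function $\Theta_\epsilon\psi$ equals $\psi$ far on one side of the orbit and vanishes far on the other. Let $\mathsf C$ be the upper right entry of $\mathsf M$. Variation of constants, applied to each mode, gives
$$
\varpi\Phi^\pm_h(x)=\pm\int dx'\,e^{-h^2\mathcal K}\,\mathsf C(x,x')\,f_{\pm h}(x') . \tag{11}
$$
This holds at *all* $x$, because mode by mode both sides are homogeneous solutions that agree far from the orbit.

Let $(x_0,y_0)$ be a point of the worldline, where $y$ consists of $t$ and two smooth angular coordinates. Introduce scaled coordinates by
$$
x'=x_0+\epsilon X,\qquad y'=y_0+\epsilon Y,\qquad Y=(T,Y^1,Y^2).
$$
The use of the *signed* parameter $\epsilon$ is essential. Divide $f_\epsilon$ into slabs $T=N+O(1)$, with integer $N$, by a smooth partition of unity. Let $I_N(\epsilon)$ be the contribution of one slab to Eq. (11), or to one of its first derivatives, at $(x_0,y_0)$. By Eq. (5), the layer satisfies $|\xi-\xi(x_0)|\le v|t-t_0|+2h$. The third consequence above, together with Eq. (10) for small $|N|$, gives
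$$
|I_N(\epsilon)|\le Ch^{-c}e^{-\kappa N^2}. \tag{12}
$$
This holds separately for the parts of $f_\epsilon$ built from $\Phi^S$ and from $\Phi^R$.

We now turn to the local analysis. The radial equation is invariant under $(m,\omega)\to(-m,-\omega)$, so $e^{-h^2\mathcal K}\mathsf C$ is a symmetric operator on $\mathbb R\times S^2$. Also, $\mathsf C(x_0,x')=-\mathsf C(x',x_0)$. The kernel against which $f_\epsilon$ is integrated in Eq. (11) is therefore the first component, at $\sigma=1$, of the solution of
$$
\partial_\sigma V=\left[X\begin{pmatrix}0&1\\ \epsilon^2\mathcal V(x_0+\sigma\epsilon X)&0\end{pmatrix}-\epsilon^2\mathcal K\right]V . \tag{13}
$$
The initial value is $(0,-\epsilon\,\delta_{y_0})$ for the field, $(\delta_{y_0},0)$ for its $x$-derivative, and $(0,-\epsilon\,\partial_{y_0}\delta_{y_0})$ for its other derivatives.

In the variables $Y$, the coefficients of Eq. (13) are smooth in $\epsilon$. Their Taylor coefficients are polynomials in $Y$, and are independent of $Y$ at order zero. We solve order by order, $V\sim\sum_j\epsilon^jV_j$, by Fourier transformation in $Y$.

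For a real wave vector, let $k_\perp^2\ge0$ be the symbol of $\mathcal K$. The eigenvalues of the zeroth-order matrix have real parts at most $\sqrt w\,|X|k_\perp-k_\perp^2\le wX^2/4$. By Duhamel's formula, the transform of each $V_j$, and each of its derivatives, is bounded by a polynomial times $e^{wX^2/4}$. Thus $V_j$, multiplied by any monomial in $Y$, lies in a Sobolev space of finite negative order.

It follows that the series, truncated at order $n$ and cut off to the coordinate patch, satisfies Eq. (13) up to an error $O(h^ne^{CX^2})$ in such a space. By Duhamel's formula and Eq. (10), it differs from the exact $V$ by an error of the same form. *The constant in the exponent does not depend on $n$.* A negative Sobolev norm is sufficient, since $f_\epsilon$ is smooth on the scale $h$.

To expand $f_\epsilon$ we need the form of the singular field near the worldline,
$$
\Phi^S=qW\left(\gamma_{ij}z^iz^j\right)^{-1/2}. \tag{14}
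$$
Here $z^i$ is the coordinate displacement from the particle at equal $t$. The functions $W$ and $\gamma_{ij}$ are smooth, $\gamma_{ij}$ is positive definite, and $W=1$ on the worldline.² In the layer, $z^i/\epsilon$ is smooth in $(\epsilon,X,Y)$ and the vector is bounded away from zero. Hence $|\epsilon|\Phi^S$ is smooth *through* $\epsilon=0$, as is $\Phi^R$. Their $\epsilon$-derivatives grow polynomially in $(X,Y)$, with a degree that is not raised by differentiation in $X$ or $Y$.

In Eq. (11) we have $\pm dx'=\epsilon\,dX$, while $\mathsf C$ carries a factor $\epsilon$ and $[\mathsf L,\Theta_\epsilon]$ a factor $\epsilon^{-2}$. Take the singular or the regular part of $I_N$. Multiply it by $h$ in the singular case, and by $\epsilon$ if it is a derivative. The resulting quantity $\hat I_N$ obeys, for every $n$,
$$
\hat I_N(\epsilon)=\sum_{j<n}\epsilon^jI_{Nj}+O\!\left(h^ne^{CN^2}\right). \tag{15}
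$$
For $N^2\le1/h$ this follows from the expansions just obtained, since $|X|\le C(1+|N|)$ in the slab. For $N^2>1/h$ it follows from Eq. (12) and $I_{Nj}=O(e^{CN^2})$, after $C$ is increased by one.

Equations (12) and (15) together allow us to sum over $N$. Evaluating Eq. (15) at $\epsilon=h,2h,\dots,nh$ and solving for the coefficients gives
$$
|I_{Nj}|\le C_nh^{-j}\left(h^{-c}e^{-\kappa N^2}+h^ne^{CN^2}\right).
$$
For fixed $j$, take $h\propto\exp[-\kappa N^2/2(j+c)]$ and then $n$ large. This shows that $I_{Nj}=O(e^{-\kappa N^2/2})$.

The remainder in Eq. (15) is now bounded both by $h^{-c}e^{-\kappa N^2/2}$ and by $h^ne^{CN^2}$. A weighted geometric mean of the two bounds is $h^{c'n-c}e^{-\kappa N^2/4}$, with $c'>0$ independent of $n$. As $n$ is arbitrary, we obtain complete asymptotic expansions at the particle:
$$
\begin{aligned}
\Phi^\pm_h&\sim\sum_{j\ge0}\epsilon^j\left(\frac{b_j}{h}+d_j\right),\\
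\partial_\alpha\Phi^\pm_h&\sim\sum_{j\ge0}\epsilon^{j-1}\left(\frac{b_{j\alpha}}{h}+d_{j\alpha}\right),\qquad \epsilon=\pm h .
\end{aligned}\tag{16}
$$
The $b$'s come from $\Phi^S$ and the $d$'s from $\Phi^R$. *They are the same on both sides.* At no stage have we required $dr_p/dt\ne0$.

By construction, $d_0$, $d_{0\alpha}$ and $d_{1\alpha}$ are fixed linear combinations of $\Phi^R$ and its first derivatives at the point. To identify them, apply Eq. (11) to a single source-free mode, for which it returns $e^{-h^2\lambda}$ times the mode. The static modes with $\ell=0,1$ and one nonstatic mode with $\ell=0$, with arbitrary radial data, realize all values of a function and its gradient at a point. Therefore
$$
d_0=\Phi^R,\qquad d_{0\alpha}=0,\qquad d_{1\alpha}=\partial_\alpha\Phi^R .
$$

The argument also applies at a point with $r\ne r_p(t)$. We shift $\xi_p(t)$ in $\Theta_\epsilon$ by a constant, so that the surface $\xi=\xi_p(t)$ is carried through that point. The field is smooth there, so the $b$'s are absent and $d_0=\Phi$. This establishes the method of extended homogeneous solutions in the spheroidal basis:
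$$
\lim_{h\to0}\Phi^\pm_h=\Phi\qquad\text{for }\ r\gtrless r_p(t). \tag{17}
$$

At the particle, we average Eq. (16) over $\epsilon=\pm h$. Only odd $j$ survive in the gradient, so $\Phi^S$ contributes only *odd* powers of $h$. It leaves no $h^{-2}$ term, no logarithm and no finite remainder. Writing $qb_{1\alpha}=\sqrt\pi B_\alpha/2$, we arrive at the mode sum formula
$$
\boxed{\,F^{\rm self}_\alpha=\lim_{h\to0}\left[F_\alpha(h)-\frac{\sqrt\pi}{2h}\,B_\alpha\right].}\tag{18}
$$
The expression in brackets has a complete asymptotic expansion in nonnegative powers of $h$, uniformly along the orbit.

It remains to evaluate $B_\alpha$. We first calculate $b_0$. It is given by Eq. (11) with all coefficients frozen at the particle and with $\Phi$ replaced by the flat-space Coulomb field. Let $n$ be the unit normal covector of the layer, which annihilates $u$. Let $e$ run over the circle of unit covectors orthogonal to both, and let $\langle\cdot\rangle$ denote the average over that circle. With $\mathsf X=(X,Y)$, the Coulomb field on the side $n\cdot\mathsf X>0$ has the familiar representation
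$$
q\int_0^\infty dz\,\left\langle e^{iz(e+in)\cdot\mathsf X}\right\rangle . \tag{19}
$$
This is a superposition of null plane waves whose wave vectors have real angular components. The symbol of $\mathcal K$ is
$$
\Lambda(k)=k_\theta^2+\left(a\sin\theta\,k_t+k_\varphi/\sin\theta\right)^2\equiv\Sigma\,\Pi^{\mu\nu}k_\mu k_\nu ,
$$
where $\Pi$ projects onto the 2-plane orthogonal to the two principal null directions.

For real frequency, the frozen version of Eq. (11) maps a null wave $e^{ik\cdot\mathsf X}$ to $e^{-\Lambda(k)}$. The estimate (9), and hence the Gaussian decay in $N$, holds equally with frozen coefficients for each real angular wave vector. Both sides are thus holomorphic on the complex conic of null $k$ with given nonzero angular components. That conic is connected, so the relation holds for complex frequency as well.

In the layer, the waves in Eq. (19) are bounded by $e^{-cz}$. We may therefore integrate term by term. The same bound shows that $e^{-z^2\Lambda(e+in)}$ decays, so ${\rm Re}\,\Lambda(e+in)=\Lambda(e)-\Lambda(n)>0$ for every $e$. We obtain
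$$
b_0=\frac{q\sqrt\pi}{2}\left\langle\Lambda(e+in)^{-1/2}\right\rangle . \tag{20}
$$

In the particle's rest space, $\Lambda$ has the eigenvalues $0$, $\Sigma$ and $\Sigma(1+\chi)$, where $\chi=\Pi_{\mu\nu}u^\mu u^\nu$. Turn $n$ toward the eigenvector $n_0$ of eigenvalue zero. Write $n=n_0\cos\iota+\hat n\sin\iota$, with $\hat n\perp n_0$; positivity implies that we may take $\iota<\pi/2$. If $e_\perp$ is the projection of $e$ orthogonal to $n_0$, then
$$
\Lambda(n)=\Lambda(\hat n)\sin^2\iota,\qquad
\Lambda(e)=\frac{\Lambda(e_\perp)}{|e_\perp|^2+(e_\perp\cdot\hat n)^2\tan^2\iota}.
$$
Hence ${\rm Re}\,\Lambda(e+in)$ stays positive as $\iota$ decreases to zero.

The average in Eq. (20) is a contour integral on the conic of complex null directions in the rest space. Up to a constant, its integrand is the holomorphic form $\Lambda(k)^{-1/2}\det(n,k,dk)/(n\cdot k)$, which does not depend on $n$. By Cauchy's theorem we may set $n=n_0$. This yields $qb_0=\sqrt\pi\,\beta/2$, with
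$$
\beta=\frac{q^2}{\sqrt\Sigma}\,{}_2F_1\!\left(\tfrac12,\tfrac12;1;-\chi\right)
=\frac{q^2}{{\rm AGM}\left(\sqrt\Sigma,\sqrt{r^2+K}\right)} . \tag{21}
$$
Here AGM is the arithmetic–geometric mean, and $K=\Sigma\chi+a^2\cos^2\theta$. On a geodesic, $K$ is Carter's constant $Q+(L_z-aE)^2$.

The parameter $B_\alpha$ follows from $\beta$ by reciprocity. The $b$'s are local, so to calculate them we may switch the charge off smoothly at early and late times, and use the half-retarded plus half-advanced field. The derivation of Eq. (16) is unchanged.

Let $R^\pm$ be the outgoing and ingoing radial solutions, with Wronskian $\mathcal W$. For the retarded field, the radial kernel of the two-sided average is proportional to
$$
\left[R^+(x)R^-(x')+R^-(x)R^+(x')\right]/\mathcal W ,
$$
which is symmetric in $x$ and $x'$. For the advanced field it is the same expression at $(-m,-\omega)$. For the time-symmetric field, the quantity
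$$
\mathcal S=\tfrac12\int q\left(\Phi^+_h+\Phi^-_h\right)d\tau
$$
is therefore a *symmetric* quadratic functional of the source.

Displace the worldline by $\zeta^\alpha$, within an interval where $q$ is constant. By symmetry, the variation of $\mathcal S$ is twice the variation due to the field point alone. The expansion (16) is uniform over a one-parameter family of such worldlines. We may thus integrate over the family and compare the coefficients of $1/h$, which gives
$$
\delta\!\int\beta\,d\tau=2\int\left(B_\alpha\zeta^\alpha-\beta u_\alpha\frac{D\zeta^\alpha}{d\tau}\right)d\tau . \tag{22}
$$
Regard $\beta$ as homogeneous of degree zero in $u$. The Euler–Lagrange expression for the left side is $\nabla_\alpha\beta-D(\partial\beta/\partial u^\alpha-\beta u_\alpha)/d\tau$, where the gradient is taken with $u$ parallel transported. Integrating the last term of Eq. (22) by parts, we find
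$$
\boxed{\,B_\alpha=\frac12\left[\nabla_\alpha\beta-\frac{D}{d\tau}\left(\beta u_\alpha+\frac{\partial\beta}{\partial u^\alpha}\right)\right].}\tag{23}
$$
Explicitly,
$$
\nabla_\alpha\beta=-\frac{\beta\,\Sigma_{,\alpha}}{2\Sigma}+\beta_{,\chi}\,u^\mu u^\nu\nabla_\alpha\Pi_{\mu\nu},\qquad
\frac{\partial\beta}{\partial u^\alpha}=2\beta_{,\chi}\left(\Pi_{\alpha\nu}u^\nu+\chi u_\alpha\right).
$$

One can also dispense with $B_\alpha$. The function $hF_\alpha(h)$ has an asymptotic power series whose linear coefficient is the self-force. Interpolate it at $h,2h,\dots,(n+1)h$ by a polynomial of degree $n$, and differentiate at the origin. This Richardson extrapolation gives, for any $n\ge1$,
$$
F^{\rm self}_\alpha=\sum_{j=1}^{n+1}(-1)^j\binom{n+1}{j}\left(jH_{n+1}-1\right)F_\alpha(jh)+O(h^n), \tag{24}
$$
where $H_{n+1}=\sum_{i=1}^{n+1}1/i$. The right side is a sum of unsubtracted modes, with weights that depend only on $h^2\lambda$. The simplest weight is $2e^{-4h^2\lambda}-e^{-h^2\lambda}$.

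We now verify Eq. (5) for a bound geodesic, with specific energy $E<1$. Put $\hat a=a\sin\theta$, $J=L_z/\sin\theta-E\hat a$, and
$$
p=E-aL_z/\varpi^2=(E\Sigma-\hat aJ)/\varpi^2 .
$$
For future-directed timelike motion $p>0$. The geodesic equations give
$$
\left|\frac{dx}{dt}\right|=\frac{\sqrt{p^2-w(r^2+K)}}{p+w\hat aJ},\qquad r^2+K\ge\mathcal G\equiv\Sigma+J^2 . \tag{25}
$$
The numerator is at most $p-w\mathcal G/2p$. By compactness, Eq. (5) therefore follows from
$$
2a^2p^2-2p\hat aJ<\mathcal G . \tag{26}
$$

If $\hat aJ\ge0$, then $p<\Sigma/\varpi^2$. Equation (26) holds because $2a^2<\varpi^2$ and $\Sigma\le\varpi^2$.

Suppose instead that $\hat aJ<0$ somewhere on the orbit. At periapsis the radial potential $P^2-\Delta(r^2+K)$, with $P=\varpi^2p$, vanishes and has nonnegative slope. This gives $4ErP\ge2(r-1)P^2/\Delta$. Since $\Delta\le(r-1)^2$, we get $E>0$ and $P\le2Er(r-1)$, that is,
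$$
aL_z\ge E\left[a^2+r_{\min}(2-r_{\min})\right].
$$
But $J<0$ requires $L_z<aE$. Hence $r_{\min}>2$, and $\varpi^2>5a^2$ along the whole orbit. Define
$$
\bar p=(\Sigma+\hat a|J|)/\varpi^2\ge p,\qquad \bar n=\sqrt\Sigma\,(|J|-\hat a)/\varpi^2 .
$$
These satisfy $\mathcal G=\varpi^2(\bar p^2+\bar n^2)$ and $|J|=\hat a\bar p+\sqrt\Sigma\,\bar n$. The left side of Eq. (26) is then at most $5a^2\bar p^2+\Sigma\bar n^2<\mathcal G$, as required.

The Schwarzschild limit provides a check. There $\lambda=\ell(\ell+1)$ and $\sum_\ell e^{-h^2\lambda}=\sqrt\pi/2h+O(h)$. Equation (18) is then the Gaussian-weighted form of $\sum_\ell(F^\ell_\alpha-B_\alpha)$. For radial motion, $\chi=0$ and $\beta=q^2/r$, so that Eq. (23) gives
$$
B_\alpha=-\frac{q^2}{2r^2}\left(\delta^r_\alpha+r\,\frac{Du_\alpha}{d\tau}-\frac{dr}{d\tau}\,u_\alpha\right). \tag{27}
$$
For uniform circular motion with local speed $V$ and Lorentz factor $\gamma$, we have $\beta=q^2I_a/r\gamma$, where $I_a={}_2F_1(\tfrac12,\tfrac12;1;V^2)$. Put $f=1-2/r$ and $I_b=I_a+2V^2dI_a/d(V^2)={}_2F_1(\tfrac12,\tfrac32;1;V^2)$. Differentiating at fixed $d\varphi/dt$, we find
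$$
B_r=\frac{q^2\sqrt f}{2\gamma}\,\partial_r\!\left(\frac{I_a}{r\sqrt f}\right)
=-\frac{q^2}{2r^2\gamma}\left(2I_a-\frac{r-3}{r-2}\,I_b\right). \tag{28}
$$
Equations (27) and (28) are exactly the two expressions for $B$ given in Ref. [1].

To conclude, the scalar self-force on any bound Kerr geodesic can be obtained from the separated homogeneous modes alone. One forms the weighted sum (4), and then either subtracts the single term in Eq. (18) or uses the weights in Eq. (24).

We make no claim about unweighted partial sums over the spheroidal index. By the second consequence of Eq. (9), modes with $\lambda\gg h^{-4}$ are negligible. The retained terms may be exponentially large and cancel, as in the spherical version of extended homogeneous solutions. The numerical efficiency of the scheme has not been tested. The electromagnetic and gravitational cases require further work.

Finally, several ingredients have close relatives elsewhere. Gaussian factors have been used to smooth multipole sums for the Green function [17], and Lousto proposed a zeta-function regularization of the spherical mode sum [18]. Parity is also the reason that $D_\alpha$ vanishes in Refs. [2–4,19]. The symmetry behind Eq. (22) is the one that underlies Hamiltonian formulations of the conservative self-force [20].

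---

¹ For $a<1$ this follows from the known local decay of waves on Kerr: a solution with smooth, compactly supported data is $O(t^{-3})$ on compact spatial sets, together with its derivatives [15]. The source of $\Phi^R$ is smooth and has bounded radial extent, so the contributions of successive unit time intervals are summable.

² The singular Green function is a smooth multiple of $\delta(\sigma_{\rm S})$ plus a smooth multiple of the step function of $\sigma_{\rm S}$, where $\sigma_{\rm S}$ is Synge's world function [14]. As a function of the source's proper time, $\sigma_{\rm S}$ has a nondegenerate maximum. By the Morse lemma, $2\sigma_{\rm S}=\rho^2-\tilde\tau^2$ in a new smooth parameter $\tilde\tau$. Here $\rho^2=\gamma_{ij}z^iz^j$ is the squared geodesic distance from the worldline. On integrating over $\tilde\tau$, the first term gives $\rho^{-1}$, and the second gives $\rho$, times a smooth even function of $\rho$ that depends smoothly on the field point. This is Eq. (14).

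---

[1] L. Barack and A. Ori, Phys. Rev. D **61**, 061502 (2000).

[2] L. Barack, Y. Mino, H. Nakano, A. Ori and M. Sasaki, Phys. Rev. Lett. **88**, 091101 (2002).

[3] L. Barack and A. Ori, Phys. Rev. Lett. **90**, 111101 (2003).

[4] T. M. Linz, J. L. Friedman and A. G. Wiseman, arXiv:1404.7039.

[5] A. Heffernan, A. Ottewill and B. Wardell, arXiv:1211.6446; A. Heffernan, arXiv:2107.14750.

[6] N. Warburton and L. Barack, arXiv:1103.0287.

[7] Z. Nasipak, T. Osburn and C. R. Evans, arXiv:1905.13237.

[8] M. van de Meent, arXiv:1711.09607.

[9] N. Warburton, arXiv:1408.2885.

[10] C. Kavanagh, A. C. Ottewill and B. Wardell, Phys. Rev. D **93**, 124038 (2016).

[11] L. Barack, A. Ori and N. Sago, Phys. Rev. D **78**, 084021 (2008).

[12] K. Cunningham, S. R. Dolan and B. Wardell, arXiv:2612.31488.

[13] B. Carter, Phys. Rev. D **16**, 3395 (1977).

[14] S. Detweiler and B. F. Whiting, Phys. Rev. D **67**, 024025 (2003).

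[15] M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, Ann. Math. **183**, 787 (2016); P. Hintz, Commun. Math. Phys. **389**, 491 (2022).

[16] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

[17] M. Casals, S. R. Dolan, A. C. Ottewill and B. Wardell, arXiv:1306.0884.

[18] C. O. Lousto, Phys. Rev. Lett. **84**, 5251 (2000).

[19] S. E. Gralla, arXiv:1104.5635.

[20] R. Fujita *et al.*, arXiv:1612.02504; F. M. Blanco and É. É. Flanagan, arXiv:2205.01667.
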